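\documentclass[a4paper,11pt,reqno]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage[mathscr]{euscript}
\usepackage[margin=28mm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand\R{\mathbb R}
\newcommand\Z{\mathbb Z}
\newcommand\FF{\mathbb F}
\newcommand\E{\mathbb E}
\newcommand\K{\mathscr K}
\newcommand\LL{\mathscr L}
\newcommand\TT{\mathcal T}
\newcommand\Tv{\mathrm{Tv}}

\begin{document}

\title[Counting Tverberg partitions]{Counting Tverberg partitions beyond prime powers: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
M.~Blagojevi\'c and P.~V.~M.~Blagojevi\'c recently proved that, whenever $r=kq+s$ with $q=p^\alpha$ a prime power, $k\geq1$ and $s\geq0$, an affine map $\Delta_{(d+1)(r-1)}\longrightarrow\R^d$ has at least
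\[
	\frac{q}{r!}\,\Big(\frac{q}{\alpha+1}\Big)^{\big\lceil\frac{(r-1-2s)(d+1)}{2}\big\rceil}
\]
unordered Tverberg partitions into $r$ parts.
We give a short proof.
An induction with the Mayer--Vietoris sequence shows that the solutions of the group invariant part of the Tverberg equations form a highly connected space.
On that space the remaining equations are solved by the classical Borsuk--Ulam type lemma from the prime power case.
\end{abstract}

\maketitle

%------------------------------------------------------------------
\section{Introduction and statement of the main results}
\label{sec : introduction}
%------------------------------------------------------------------

Tverberg's theorem~\cite{Tverberg1966} from 1966 is a meeting point of convexity and equivariant topology; see~\cite{BaranySoberon2018,Matousek2008} for its history.
Fix integers $r\geq2$ and $d\geq1$, and put $N:=(d+1)(r-1)$.
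A {\em Tverberg partition} of an affine map $a$ from a simplex to $\R^d$ consists of $r$ pairwise disjoint faces whose images under $a$ share a point.
Let $\Tv(a)$ count these partitions, disregarding the order of the faces.
Tverberg proved that $\Tv(a)\geq1$ for every affine map $a\colon\Delta_N\longrightarrow\R^d$, and Sierksma~\cite{Sierksma1979} conjectured that $\Tv(a)\geq((r-1)!)^d$.

\medskip
Lower bounds exponential in $d$ were obtained by Vu\v{c}i\'c and \v{Z}ivaljevi\'c~\cite{VucicZivaljevic1993} for prime $r$, and by Hell~\cite{Hell2007} for prime powers.
Their bounds are the case $k=1$, $s=0$ of the following theorem of M.~Blagojevi\'c and P.~V.~M.~Blagojevi\'c~\cite[Thm.\,1.4]{BB}, which applies to every $r$.
The purpose of this paper is to give it a short proof.

\begin{theorem}
	\label{th : main}
	Write $r=kq+s$ with $k\geq1$, $s\geq0$ and $q=p^\alpha$, where $p$ is a prime and $\alpha\geq1$.
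	Then every affine map $a\colon\Delta_N\longrightarrow\R^d$ satisfies
	\[
		\Tv(a)\ \geq\ \frac{q}{r!}\,\Big(\frac{q}{\alpha+1}\Big)^{\big\lceil\frac{(r-1-2s)(d+1)}{2}\big\rceil}.
	\]
\end{theorem}

Tverberg partitions correspond to zeros of a test map which is equivariant for the group $G=(\Z/p)^\alpha$.
The difficulty is that for $r\neq q$ the target of this map has non-zero fixed vectors, so the usual Borsuk--Ulam type theorems do not apply.
In~\cite{BB} this is overcome by the {\em $G$-box criterion}.
Its proof occupies most of Sections~2 and~3 there, and uses an incidence space, an equivariant Vietoris--Begle theorem, and the equivariant Poincar\'e dual of a fixed point.

\medskip
We remove the fixed vectors first, by an argument in which no group appears.
Call a space $X$ {\em homologically $\tau$-connected} over a field $\FF$ if $\widetilde H_i(X;\FF)=0$ for all $i\leq\tau$.
As usual $\widetilde H_{-1}(\emptyset;\FF)=\FF$, so for $\tau\geq-1$ such a space is non-empty.
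For a simplicial complex $K$, let $K[U]$ consist of the faces of $K$ contained in the set $U$.

\begin{theorem}[Slicing theorem]
	\label{th : slicing}
	Let $K$ be a finite simplicial complex, and let $B\colon K\longrightarrow\R^m$ be affine on every face.
	For $y\in\R^m$ let $U_y$ be the set of vertices $v$ with $\langle y,B(v)\rangle\leq0$.
	Suppose that, over some field, $K$ is homologically $\tau$-connected and $K[U_y]$ is homologically $(\tau-1)$-connected for every $y\neq0$.
	Then $B^{-1}(0)$ is homologically $(\tau-m)$-connected over that field.
\end{theorem}

We apply this to the component of the test map in the fixed subspace.
Each of its equations costs one degree of connectivity, and what is left is exactly what Volovikov's lemma~\cite{Volovikov1996} needs in order to solve the other equations.
That lemma is our only equivariant input.
It is the standard tool of the prime power case, and the fact behind it, the non-vanishing of an Euler class, is needed in~\cite{BB} as well.
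No result of~\cite{BB} is assumed.

\medskip
The new ingredient is Theorem~\ref{th : slicing} and its use just described.
The $G$-boxes, the difference complexes and the double count are taken from~\cite{BB}, and the last two go back to~\cite{VucicZivaljevic1993,Hell2007}.
We reprove what we need, with Carath\'eodory's theorem replacing the reduction to general position.
For $\tau=m-1$, Theorem~\ref{th : slicing} only asserts that $B$ has a zero.
Homological criteria of that kind, extending B\'ar\'any's colourful Carath\'eodory theorem~\cite{Barany1982}, appear in~\cite{KalaiMeshulam2005,Holmsen2016,Blagojevic2025,BKZ2026} and in~\cite{BB} for the trivial group; see also~\cite{AvvakumovKarasev2026} for another recent treatment of the affine Tverberg theorem.
We have not found the statement on higher connectivity in the literature, although it is in the spirit of Fourier--Sato inversion~\cite[Sec.\,3.7]{KashiwaraSchapira1990}.
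Our proof combines two classical ideas: Mayer--Vietoris induction, as for Helly's topological theorem, and the fact that polarity is a valuation~\cite[Ch.\,IV]{Barvinok2002}.

\medskip
Two papers have followed~\cite{BB}.
In~\cite{BBgraphs} the $G$-box criterion is refined and applied to Tverberg graphs.
The preprint~\cite{Sharp2026} obtains $\Tv(a)\geq e^{-O(dr)}((r-1)!)^d$, an estimate which is stronger than Theorem~\ref{th : main} for large $r$ but does not imply it for small $r$.
We have seen only the concluding section of that preprint, and so cannot compare methods.

\medskip
Theorem~\ref{th : slicing} is proved in Section~\ref{sec : slicing}.
Section~\ref{sec : criterion} deduces the $G$-box criterion from it, and Section~\ref{sec : proofs} contains the proof of Theorem~\ref{th : main}.

%------------------------------------------------------------------
\section{The slicing theorem}
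\label{sec : slicing}
%------------------------------------------------------------------

\begin{proof}[Proof of Theorem~\ref{th : slicing}]
For a convex polyhedral cone $C\subseteq\R^m$ with apex $0$, set
\[
	X(C):=\{x\in K : \langle y,B(x)\rangle\leq0\ \text{ for all } y\in C\}.
\]
This set meets every face of $K$ in a convex polytope, so it is a compact polyhedron.
Since $X(\R^m)=B^{-1}(0)$, it is enough to prove that
\[
	X(C)\ \text{ is homologically $(\tau-\dim C)$-connected for every } C.
\]
Say that a vertex $v$ of $K$ {\em cuts} $C$ if the linear function $\langle\,\cdot\,,B(v)\rangle$ takes both a positive and a negative value on $C$.
We use induction on the number of vertices which cut $C$.

\medskip
{\em Suppose that no vertex cuts $C$.}
If $C=\{0\}$, then $X(C)=K$ and the claim is an assumption.
Otherwise choose $y\neq0$ in the relative interior of $C$.
A linear function which does not change sign on $C$ and is non-positive at $y$ is non-positive on all of $C$.
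Hence $K[U_y]\subseteq X(C)$.

Every $x\in X(C)$ has a positive barycentric coordinate at some vertex in $U_y$, because $\langle y,B(x)\rangle\leq0$.
Deleting the coordinates outside $U_y$ and rescaling therefore defines a continuous retraction $\rho\colon X(C)\longrightarrow K[U_y]$.
The points $x$ and $\rho(x)$ lie in $X(C)$ and in a common face of $K$, so the segment between them lies in $X(C)$.
Thus $X(C)$ deformation retracts onto $K[U_y]$, which is homologically $(\tau-1)$-connected.
This suffices, as $\dim C\geq1$.

\medskip
{\em Suppose that the vertex $v$ cuts $C$.}
Let $C^+$, $C^-$ and $C^0$ be the parts of $C$ on which $\langle\,\cdot\,,B(v)\rangle$ is non-negative, non-positive and zero, respectively.
Each of these cones is cut by fewer vertices than $C$, and $\dim C^0\leq\dim C-1$.
Moreover,
\[
	X(C^+)\cap X(C^-)=X(C)
	\qquad\text{and}\qquad
	X(C^+)\cup X(C^-)=X(C^0).
\]
The first identity holds since $C=C^+\cup C^-$, and the inclusion ``$\subseteq$'' in the second since $C^0\subseteq C^\pm$.
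If $x$ lies in neither $X(C^+)$ nor $X(C^-)$, then $\langle\,\cdot\,,B(x)\rangle$ is positive at some $y^+\in C^+$ and at some $y^-\in C^-$.
It is then positive on the segment joining them, and this segment meets $C^0$.
So $x\notin X(C^0)$, which proves the other inclusion.

The reduced Mayer--Vietoris sequence of these polyhedra contains the exact piece
\[
	\widetilde H_{i+1}(X(C^0))\longrightarrow\widetilde H_i(X(C))\longrightarrow\widetilde H_i(X(C^+))\oplus\widetilde H_i(X(C^-)).
\]
For $i\leq\tau-\dim C$ both outer terms vanish by induction, and so does the middle one.
\end{proof}

%------------------------------------------------------------------
\section{The test map and the $G$-box criterion}
\label{sec : criterion}
%------------------------------------------------------------------

In this section $a\colon\Delta_n\longrightarrow\R^d$ is an affine map on a simplex with vertices $v_0,\dots,v_n$, and $\Lambda$ is a set of $r$ {\em labels} on which a group $G\cong(\Z/p)^\alpha$ acts.
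From now on homology has coefficients in $\FF_p$.

\subsection{The test map}
Let $Q_j:=\{j\}\times\Lambda$, viewed as a $0$-dimensional complex, and let
\[
	\K:=Q_0*\cdots*Q_n
\]
be the deleted join, with $G$ acting on the labels.
A face $J$ of $\K$ labels some of the vertices of $\Delta_n$: the vertex $v_j$ has the label $c$ if $(j,c)\in J$.
Let $F_c$ be the face of $\Delta_n$ spanned by the vertices with label $c$.
We call $J$ a {\em Tverberg face} if $(F_c : c\in\Lambda)$ is a Tverberg partition of $a$.

\medskip
We use the standard test map, which is a form of Sarkaria's tensor trick~\cite{Sarkaria1992}.
Let $\E$ be the $N$-dimensional Euclidean space of families $(z_c)_{c\in\Lambda}$ of vectors in $\R^{d+1}$ with sum zero.
The group $G$ acts orthogonally on $\E$ by permuting the indices.
For a point $x\in\K$ with barycentric coordinates $x_{j,c}$ put
\[
	z_c(x):=\sum_{j=0}^n x_{j,c}\,\big(1,a(v_j)\big)
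	\qquad\text{and}\qquad
	A(x):=\Big(z_c(x)-\frac1r\sum_{c'\in\Lambda}z_{c'}(x)\Big)_{c\in\Lambda}.
\]
The map $A\colon\K\longrightarrow\E$ is equivariant and affine on every face, and
\begin{equation}
	\label{eq : column sum}
	\sum_{v\in Q_j}A(v)=0\qquad\text{for every } j.
\end{equation}
If $A(x)=0$, then all the vectors $z_c(x)$ are equal.
Their first coordinates add up to $1$, so they equal $\frac1r(1,w)$ for some $w\in\R^d$.
This exhibits $w$, for each $c$, as a convex combination of the points $a(v_j)$ with $x_{j,c}>0$.
Hence {\em the support of a zero of $A$ is a Tverberg face}.

\subsection{The $G$-box criterion}
We need the following case of Volovikov's lemma~\cite{Volovikov1996}; see also \"Ozaydin~\cite{Oezaydin1987} and the notes in~\cite[Ch.\,6]{Matousek2008}.

\begin{lemma}[Volovikov]
	\label{lem : Volovikov}
	Let $W$ be a finite dimensional orthogonal representation of $G\cong(\Z/p)^\alpha$ without non-zero fixed vectors.
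	If $G$ acts on a compact polyhedron $Z$ which is homologically $(\dim W-1)$-connected over $\FF_p$, then every continuous equivariant map $Z\longrightarrow W$ has a zero.
\end{lemma}

A {\em $G$-box} is a $G$-invariant set of vertices of $\K$ which meets every $Q_j$.
We can now prove the criterion of~\cite[Sec.\,3.4]{BB} in its full generality.

\begin{theorem}[$G$-box criterion]
	\label{th : criterion}
	Let $\LL\subseteq\K$ be a $G$-invariant sub-complex.
	If $\LL$ is homologically $(N-1)$-connected, and $\LL[U]$ is homologically $(N-2)$-connected for every $G$-box $U$, then $\LL$ contains a Tverberg face.
\end{theorem}

\begin{proof}
	Let $\E^G$ be the subspace of fixed vectors, $m$ its dimension, and $W$ its orthogonal complement in $\E$.
	Write $A=B+B'$, where $B$ and $B'$ are the equivariant components of $A$ in $\E^G$ and $W$.
	For $y\in\E^G$ consider the set of vertices $v$ of $\K$ with $\langle y,B(v)\rangle\leq0$.
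	It is $G$-invariant because $B$ is constant on orbits, and it meets every $Q_j$ by~\eqref{eq : column sum}.
	So it is a $G$-box.

	Theorem~\ref{th : slicing}, with $K=\LL$ and $\tau=N-1$, now shows that the $G$-invariant polyhedron $Z:=\{x\in\LL : B(x)=0\}$ is homologically $(N-m-1)$-connected.
	The representation $W$ has dimension $N-m$ and no non-zero fixed vector.
	By Lemma~\ref{lem : Volovikov} the map $B'$ has a zero on $Z$, and this is a zero of $A$ on $\LL$.
\end{proof}

%------------------------------------------------------------------
\section{Proof of the main result}
\label{sec : proofs}
%------------------------------------------------------------------

Let $n=N$, $r=kq+s$ and $G=\FF_p^{\,\alpha}$.
As in~\cite{BB}, take
\[
	\Lambda:=(G\times\{1,\dots,k\})\sqcup\{\infty_1,\dots,\infty_s\}.
\]
The group $G$ acts by translation on each {\em block} $G\times\{\iota\}$, and trivially on the {\em fixed labels} $\infty_1,\dots,\infty_s$.
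Put $\mu:=\lceil N/2\rceil$ and form the $\mu$ disjoint {\em pairs} $(v_{2i-2},v_{2i-1})$, $1\leq i\leq\mu$.
They cover all vertices of $\Delta_N$, except for $v_N$ when $N$ is even.

\subsection{Difference complexes}
Call $\Gamma\subseteq G$ {\em admissible} if the differences of its elements generate $G$.
Let $R_\Gamma$ be the following bipartite graph on a left and a right copy of $\Lambda$.
A fixed label is adjacent to every label on the other side, and $(u,\iota)$ on the left is adjacent to $(u',\iota')$ on the right if $u'-u\in\Gamma$.
This graph is $G$-invariant.

\begin{lemma}
	\label{lem : graph}
	If $\Gamma$ is admissible, then every vertex of $R_\Gamma$ has a neighbour in each $G$-orbit on the other side.
	Moreover, every $G$-invariant set of vertices which meets both sides induces a connected subgraph.
\end{lemma}

\begin{proof}
	The first claim holds because $\Gamma\neq\emptyset$.
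	For the second, choose in the given set an orbit $O$ on the left and an orbit $O'$ on the right.
	By the first claim it suffices to show that $O$ lies in one component of the subgraph.
	This is clear if $O$ or $O'$ is a fixed label.
	If $O=G\times\{\iota\}$ and $O'=G\times\{\iota'\}$, then for $u\in G$ and $g,g'\in\Gamma$ the vertices $(u,\iota)$ and $(u+g-g',\iota)$ have the common neighbour $(u+g,\iota')$.
	The differences $g-g'$ generate $G$, and the claim follows.
\end{proof}

Given $\Gamma_1,\dots,\Gamma_\mu\subseteq G$, place $R_{\Gamma_i}$ on $Q_{2i-2}\sqcup Q_{2i-1}$.
The {\em difference complex} $\LL(\Gamma_1,\dots,\Gamma_\mu)\subseteq\K$ is the join of these $\mu$ graphs and, if $N$ is even, of $Q_N$.
Let $\TT$ be the set of Tverberg faces which label all vertices of $\Delta_N$ and use each fixed label at most $d+1$ times.

\begin{proposition}
	\label{prop : q faces}
	If $\Gamma_1,\dots,\Gamma_\mu$ are admissible, then $\LL:=\LL(\Gamma_1,\dots,\Gamma_\mu)$ contains at least $q$ members of $\TT$.
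\end{proposition}

\begin{proof}
	Let $U$ be a $G$-box, possibly the whole vertex set.
	By Lemma~\ref{lem : graph}, the complex $\LL[U]$ is a join of $\mu$ connected graphs and, if $N$ is even, of a non-empty set of points.
	By the K\"unneth formula, the join of a homologically $\tau$-connected and a homologically $\tau'$-connected complex is homologically $(\tau+\tau'+2)$-connected.
	Hence $\LL[U]$ is homologically $(N-1)$-connected, and Theorem~\ref{th : criterion} gives a Tverberg face in $\LL$.
	Let $w$ be a point common to all the sets $a(F_c)$.

	By Carath\'eodory's theorem we can shrink each $F_{\infty_\nu}$ to at most $d+1$ vertices while keeping $w$ in its image.
	Then we give the unlabelled vertices, one at a time, labels from the first block.
	The first claim of Lemma~\ref{lem : graph} allows us to do so without leaving $\LL$.
	The result is a member of $\TT$ in $\LL$.
	Its $G$-orbit also lies in $\TT$ and in $\LL$, and has $q$ elements, because a Tverberg face uses every label and $G$ acts freely on a block.
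\end{proof}

\subsection{Proof of Theorem~\ref{th : main}}
Let $\Gamma$ consist of $0$ and a basis of $\FF_p^{\,\alpha}$, and put $\theta:=|\Gamma|/q=(\alpha+1)/q\leq1$.
Choose $h_1,\dots,h_\mu\in G$ independently and uniformly at random, and let
\[
	\LL_h:=\LL(\Gamma+h_1,\dots,\Gamma+h_\mu).
\]
All translates of $\Gamma$ are admissible, so $\LL_h$ always contains at least $q$ members of $\TT$.

\medskip
Fix $J\in\TT$.
At most $s(d+1)$ vertices have a fixed label in $J$, so the number of pairs without a fixed label is at least
\[
	\ell:=\mu-s(d+1)=\Big\lceil\frac{(r-1-2s)(d+1)}{2}\Big\rceil .
\]
If the $i$-th pair has labels $(u,\iota)$ and $(u',\iota')$, then $J\in\LL_h$ requires $h_i\in u'-u-\Gamma$.
These events are independent and each has probability $\theta$.
Hence $\Pr[J\in\LL_h]\leq\theta^{\ell}$.
An unordered Tverberg partition can be labelled in $r!$ ways, so $|\TT|\leq r!\,\Tv(a)$, and
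\[
	q\ \leq\ \sum_{J\in\TT}\Pr[J\in\LL_h]\ \leq\ r!\,\Tv(a)\,\theta^{\ell}.
\]
This is the asserted bound.
\qed

\subsection{Further consequences}
The two other theorems announced in the introduction of~\cite{BB} follow as well.
Any oriented matching on the vertices of $\Delta_N$ is, after renumbering, a subset of our $\mu$ pairs.
So Proposition~\ref{prop : q faces} with $\Gamma_1=\dots=\Gamma_\mu$ contains the theorem on difference constraints~\cite[Thm.\,1.7]{BB}.

\medskip
For the averaged bound~\cite[Thm.\,1.9]{BB}, note that $\TT$ and $\LL_h$ are also invariant under permutations of the blocks and of the fixed labels.
Together with $G$ these form a group of order $q\,k!\,s!$ acting freely on $\TT$, so $\LL_h$ contains at least that many members of $\TT$.
Now number the vertices of $\Delta_N$ uniformly at random before forming the pairs.
For each $J\in\TT$ fix a set $S$ of $b:=N+1-s(d+1)$ vertices without fixed labels.
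Then $\Pr[J\in\LL_h]$ is at most the mean of $\theta^{\pi(S)}$, where $\pi(S)$ counts the pairs contained in $S$.
Summing over all sets $S'$ of vertices, one pair at a time, gives
\[
	P(t):=\sum_{S'}\theta^{\pi(S')}\,t^{|S'|}=(1+t)^{N+1-2\mu}\,(1+2t+\theta t^2)^{\mu}.
\]
The mean in question is therefore $P_b/\binom{N+1}{b}$, where $P_b$ is the coefficient of $t^b$ in $P$.
The same count as before yields $\Tv(a)\geq\frac{q\,k!\,s!}{r!}\binom{N+1}{b}P_b^{-1}$, which is the averaged bound.

\end{document}
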